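\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\re{\operatorname{Re}}

\begin{document}

\title{An elementary proof of the quadratic structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Szegedy's quadratic structure theorem writes a bounded function on a finite abelian group as a bounded complexity function of a quadratic nil-morphism, up to errors that are small in $U_3$ and in $L_2$. We give a short, finite and self-contained proof. The main step is an averaging process which turns a function of large $U_3$ norm into a correlating function that is almost fixed by many Weyl operators. It takes the place of the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke inequalities, regular Bohr sets and the symmetry argument. Only products of Heisenberg manifolds are needed. The printed statement of the theorem requires two corrections, and we prove that neither can be avoided.
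\end{abstract}

\tableofcontents

\section{Introduction}

In \cite{Sz} Szegedy describes the quadratic structure of functions on finite abelian groups by maps into nil-manifolds, which he finds through automorphisms of function algebras on ultra products. Our goal is to reach the same description directly. We use the identity of Parseval, the Cauchy--Schwarz inequality, the Stone--Weierstrass theorem and two facts about abelian groups: finitely generated torsion free groups are free, and characters of subgroups extend to the whole group.

We first recall the notions of \cite{Sz}. A {\bf two step nil-manifold} is a coset space $M=N/T$, where $N$ is a Lie group whose commutators lie in its center $Z$, and $T$ is a discrete co-compact subgroup. Throughout, $A$ is a finite abelian group. Norms and scalar products on $A$ refer to the uniform probability measure.

\begin{definition}
A {\bf quadratic nil-morphism} is a map $\psi:A\to M$ for which there are elements $n_a\in N$ and homomorphisms $\chi_a:A\to Z$ $(a\in A)$ with
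$$\psi(a+b)=\chi_a(b)\,n_a\,\psi(b)\qquad(a,b\in A).$$
\end{definition}

Constant maps are nil-morphisms, and a pair of nil-morphisms is a nil-morphism into the direct product. A translate $\psi(\,\cdot-t)$ is also one, with $\chi_a(-t)n_a$ in place of $n_a$.

Let $\T=\R/\Z$. The examples we need are the {\bf Heisenberg manifolds} $M_d=N_d/T_d$ for $d\geq1$, where $N_d=\R^d\times\R^d\times\T$ has the multiplication
$$(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+y\cdot x')$$
and $T_d=\Z^d\times\Z^d\times\{0\}$. The center of $N_d$ is the factor $\T$.

The {\bf complexity of a manifold} is its dimension plus the number of its components. Each nil-manifold comes with an arbitrary prescribed continuous embedding $v$ into a Euclidean space, and direct products carry the product embedding. A function $\phi:M\to\C$ has {\bf complexity at most $n$} if it is a polynomial of degree at most $n$ in the coordinates of $v$.

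In the next theorem $K$ is a fixed non-empty closed convex subset of the closed unit disc. The main case is the disc itself, where the hypothesis on $f$ is $\|f\|_\infty\leq1$.

\begin{theorem}[Quadratic structure theorem]\label{structure}
Let $F:\R^+\times\mathbb{N}\to\R^+$ be arbitrary and let $\epsilon>0$. There are a number $n_0$ and a product $M$ of Heisenberg manifolds, of complexity at most $n_0$, with the following property. For every finite abelian group $A$ and every $f:A\to K$ there are $n\leq n_0$ and a decomposition $f=h+g+\phi\circ\psi$ such that
\begin{enumerate}
\item $\psi:A\to M$ is a quadratic nil-morphism,
\item $\phi:M\to\C$ has complexity at most $n$, and depends only on a direct factor of $M$ of complexity at most $n$,
\item $\|g\|_{U_3}\leq F(\epsilon,n)$ and $\|g\|_\infty\leq\operatorname{diam}K\leq2$,
\item $\|h\|_2\leq\epsilon$,
\item $|(h,g)|,\ |(g,\phi\circ\psi)|\leq F(\epsilon,n)$ and $(h,\phi\circ\psi)=0$.
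\end{enumerate}
\end{theorem}

\begin{remark}[Two corrections]\label{corrections}
The statement printed as \cite[Theorem 1]{Sz} differs from this in two places. It chooses $n$ itself, rather than a bound for $n$, before $f$. It also asks for $\|g\|_\infty\leq1$ whenever $\|f\|_\infty\leq1$, while we get the bound $2$ in general and $1$ for $K=[0,1]$. In Section \ref{necessary} we show that either requirement makes the statement false, whichever nil-manifolds and embeddings are used.
\end{remark}

Theorem \ref{structure} is deduced from the following inverse theorem, which we also prove in full.

\begin{theorem}[Quadratic inverse theorem]\label{inverse}
For every $\epsilon>0$ there are $d\geq1$, $\delta>0$ and a continuous function $\Phi:M_d\to\C$ with $|\Phi|\leq1$ such that the following holds. If $f:A\to\C$ satisfies $\|f\|_\infty\leq1$ and $\|f\|_{U_3}\geq\epsilon$, then $|(f,\Phi\circ\psi)|\geq\delta$ for some quadratic nil-morphism $\psi:A\to M_d$.
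\end{theorem}

Approximating $\Phi$ by a polynomial gives correlation with a monomial of bounded degree, which is the form used in \cite[Theorem 2]{Sz}.

\medskip

The closest earlier work, and the simplest route to these theorems that we know of, is the Fourier analytic proof of Jamneshan and Tao \cite[Theorems 1.6 and 1.10]{JT}, followed by a regularity argument as in \cite{GT2}. It builds on Gowers \cite{Go} and on Green and Tao \cite{GT}. There the large Fourier coefficients of the derivatives of $f$ are made locally linear by the Balog--Szemer\'edi--Gowers theorem, the Pl\"unnecke inequalities and Bogolyubov's lemma. A separate symmetry argument on regular Bohr sets then prepares them for integration. Other routes use the structure of Conze--Lesigne systems \cite{JT} or nilspace theory \cite{CS}. The latter now gives nil-manifold inverse theorems of all orders \cite{CGS}.

What is new here is Proposition \ref{averaging}. It replaces $f$ by a function whose symmetries hold up to a \emph{small} error. Such symmetries can be multiplied, so local linearity and approximate symmetry both come from the triangle inequality. Of the tools just listed only Bogolyubov's lemma remains, and its few lines are included. All our constants are effective, but they are much worse than those of \cite{JT}.

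Several ideas are borrowed. The iteration in Proposition \ref{averaging} is a Hilbert space analogue of an argument of Sanders \cite{Sa} for sets of small doubling, whose key observation he credits to Katz and Koester. Its conclusion is a finite counterpart of the stabilizer of a quadratic character in \cite{Sz}. The description of $U_3$ by Weyl operators, and the role of their commutation relation, are known from work on stabilizer states \cite{AD,CBADG}. The restriction to a graph in Proposition \ref{linear} and the final Fourier step are adapted from \cite{GT}. The plan of extending a local form to a lattice cover, integrating it there and passing to a Heisenberg type manifold is from \cite{JT}; Lemma \ref{extension} gives a direct proof of the extension step. The function $\Phi$ is a classical Weil--Brezin--Zak transform. The deduction of Theorem \ref{structure} is a standard energy argument, using the truncation device of \cite{TTV}.

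We close the introduction with an outline.

\bigskip

\noindent{\bf Step 1.~(averaging)} Starting from $u=f$ we repeatedly replace $u$ by $(u+\sigma u)/2$ for a suitable Weyl operator $\sigma$. The norm drops each time, so we arrive at a function with many approximate symmetries.

\medskip

\noindent{\bf Step 2.~(a local bilinear form)} The symmetries contain a graph over a Bohr set. They almost commute, so this graph defines an almost symmetric local bilinear form.

\medskip

\noindent{\bf Step 3.~(a nil-morphism)} On an extension of $A$ by $\Z^d$ the form integrates to a quadratic function. An explicit formula turns this into a nil-morphism to $M_d$, and Theorem \ref{inverse} follows.

\medskip

\noindent{\bf Step 4.~(the decomposition)} We approximate $f$ greedily, using Theorem \ref{inverse}.

\section{Weyl operators and approximate symmetries}

\subsection{The Weyl operators}

For $\theta\in\T$ let $e(\theta)=e^{2\pi i\theta}$, and let $\|\theta\|$ be the distance from $\theta$ to $0$. Then $4\|\theta\|\leq|e(\theta)-1|\leq2\pi\|\theta\|$. We write $\hat A=\operatorname{Hom}(A,\T)$ and $\hat u(\xi)=\E_a u(a)e(-\xi(a))$. A function $u$ is {\bf $1$-bounded} if $\|u\|_\infty\leq1$.

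\begin{definition}
The {\bf Weyl operator} $\sigma=(t,\xi,c)$ with {\bf shift} $t\in A$, {\bf frequency} $\xi\in\hat A$ and {\bf phase} $c\in\T$ is given by
$$\sigma u(a)=e(c-\xi(a))\,u(a+t).$$
\end{definition}

These operators are unitary, preserve $1$-boundedness and form a compact group $G$. Shifts and frequencies add under composition, and for $\sigma'=(t',\xi',c')$ we have
\begin{equation}\label{commutator}
\sigma\sigma'=e(\xi(t')-\xi'(t))\,\sigma'\sigma.
\end{equation}
We normalize the two-sided Haar measure $\mu$ of $G$ by $\int d\mu=\E_t\sum_\xi\int_\T dc$.

Let $u$ be $1$-bounded and put $\Delta_tu(a)=u(a+t)\overline{u(a)}$. Then $(\sigma u,u)=e(c)\widehat{\Delta_tu}(\xi)$. Parseval's identity and the formula $\|u\|_{U_3}^8=\E_t\|\Delta_tu\|_{U_2}^4=\E_t\sum_\xi|\widehat{\Delta_tu}(\xi)|^4$ give
\begin{equation}\label{moments}
\int|(\sigma u,u)|^2\,d\mu\leq1,\qquad\int|(\sigma u,u)|^4\,d\mu=\|u\|_{U_3}^8.
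\end{equation}

For the rest of this section $f$ is $1$-bounded, $\|f\|_{U_3}\geq\epsilon$ with $0<\epsilon\leq1$, and
$$m=\epsilon^4/4,\qquad\eta=m^2/100.$$

\subsection{The averaging process}

\begin{proposition}\label{averaging}
There is a $1$-bounded function $u$ such that
$$\re(f,u)\geq m\qquad\text{and}\qquad\mu\{\sigma:\|\sigma u-u\|_2\leq\eta\}\geq\kappa,$$
where $\kappa>0$ depends only on $\epsilon$.
\end{proposition}

\begin{proof}
For a function $u$ let $E(u)=\{\tau\in G:\re(\tau f,u)\geq m\}$. Since $E(\sigma u)=\sigma E(u)$, we have
\begin{equation}\label{convex}
E\Bigl(\frac{u+\sigma u}2\Bigr)\supseteq E(u)\cap\sigma E(u).
\end{equation}
By (\ref{moments}) the set where $|(\tau f,f)|\geq2m$ has measure at least $\epsilon^8-4m^2=3\epsilon^8/4$. For each shift and frequency occurring in it, at least a third of the phases give an element of $E(f)$. Hence $\mu(E(f))\geq\epsilon^8/4$.

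Now suppose that $u$ is $1$-bounded and $E=E(u)$ has measure $\theta>0$. The function $R(\sigma)=\mu(E\cap\sigma E)$ satisfies $R\leq\theta$ and $\int R\,d\mu=\theta^2$. The scalar product of $f$ with $\int_E\tau^{-1}u\,d\mu(\tau)$ has real part at least $m\theta$. Expanding the square, substituting $\sigma=\tau_2\tau_1^{-1}$ and using (\ref{moments}), we get
$$m^2\theta^2\leq\Bigl\|\int_E\tau^{-1}u\,d\mu(\tau)\Bigr\|_2^2=\int R(\sigma)(\sigma u,u)\,d\mu(\sigma)\leq\Bigl(\int R^2\,d\mu\Bigr)^{1/2}.$$
Put $\theta'=m^4\theta^2/2$ and $P=\{\sigma:R(\sigma)\geq\theta'\}$. Then
$$2\theta'\theta^2\leq\int R^2\,d\mu\leq\theta'\theta^2+\theta^2\mu(P),$$
so $\mu(P)\geq\theta'$. If $\|\sigma u-u\|_2\leq\eta$ for all $\sigma\in P$, we stop. Otherwise we take $\sigma\in P$ violating this and replace $u$ by the $1$-bounded function $u'=(u+\sigma u)/2$. By (\ref{convex}) and the parallelogram law,
$$\mu(E(u'))\geq\theta',\qquad\|u'\|_2^2=\|u\|_2^2-\tfrac14\|\sigma u-u\|_2^2\leq\|u\|_2^2-\eta^2/4.$$

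Started at $u=f$, the process stops after at most $4/\eta^2$ replacements. At that time $\mu(E(u))$ and $\mu(P)$ are bounded below in terms of $\epsilon$. Choose $\tau\in E(u)$. Then $\re(f,\tau^{-1}u)\geq m$, and every element of $\tau^{-1}P\tau$ moves $\tau^{-1}u$ by at most $\eta$. So $\tau^{-1}u$ is the required function.
\end{proof}

\subsection{Symmetries over a Bohr set}

We fix $u$ as in Proposition \ref{averaging}. Note that $\|u\|_2\geq m$.

\begin{proposition}\label{linear}
There is a homomorphism $\alpha:A\to\T^d$, with $d\geq1$ depending only on $\epsilon$, and there are operators $\sigma_t=(t,\xi_t,c_t)$ indexed by the set $B=\{t\in A:\max_i\|\alpha_i(t)\|\leq1/4\}$, such that for all $s,t\in B$
\begin{enumerate}
\item $\xi_{s+t}=\xi_s+\xi_t$ if $s+t\in B$,
\item $\|\xi_s(t)-\xi_t(s)\|\leq m/25$,
\item $\re(\sigma_tu,f)\geq3m/4$.
\end{enumerate}
\end{proposition}

\begin{proof}
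Let $\Xi$ be the set of $\xi\neq0$ with $|\widehat{\Delta_0u}(\xi)|\geq m^2/2$. By Parseval's identity $|\Xi|\leq4/m^4$. For each $\xi\in\Xi$ choose $a_\xi\in A$ with $\|\xi(a_\xi)\|\geq1/3$. Cut $\T$ into $20$ equal arcs. By pigeonholing there is a set $X\subseteq G$ of measure at least $\kappa'=\kappa\,20^{-4/m^4}$ whose elements move $u$ by at most $\eta$, and whose frequencies take values in a single arc at each point $a_\xi$.

We claim that if $\sigma$ is a product of $j\leq6$ elements of $X$ and $j$ elements of $X^{-1}$, and its shift is $0$, then its frequency $\xi$ is $0$. Indeed $\|\sigma u-u\|_2\leq12\eta\leq m/2$, so
$$|\widehat{\Delta_0u}(\xi)|=|(\sigma u,u)|\geq\|u\|_2(\|u\|_2-m/2)\geq m^2/2.$$
If $\xi\neq0$ then $\xi\in\Xi$, and the choice of $X$ gives $\|\xi(a_\xi)\|\leq6/20<1/3$, a contradiction.

By the case $j=1$ the shift of an element of $X$ determines its frequency. Hence the set $D\subseteq A$ of these shifts has density $\nu\geq\mu(X)\geq\kappa'$. We now use Bogolyubov's argument. The set $S=\{\chi\in\hat A:|\hat1_D(\chi)|^2\geq\nu^3/2\}$ contains $0$ and has at most $d=\lceil2/\kappa'^2\rceil$ elements. Let the coordinates of $\alpha$ list $S$, with repetitions allowed. For $t\in B$ the terms with $\chi\in S$ in the next sum are non-negative, so
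$$1_D*1_D*1_{-D}*1_{-D}(t)=\sum_\chi|\hat1_D(\chi)|^4\cos(2\pi\chi(t))\geq\nu^4-\frac{\nu^3}2\cdot\nu>0.$$
We may therefore choose $\sigma_t\in XXX^{-1}X^{-1}$ with shift $t$. It moves $u$ by at most $4\eta\leq m/4$, which gives the third property. The first is the claim applied to $\sigma_s\sigma_t\sigma_{s+t}^{-1}$. Finally, by (\ref{commutator}) the commutator of $\sigma_s$ and $\sigma_t$ is the scalar $e(\xi_s(t)-\xi_t(s))$, and it moves $u$ by at most $16\eta$. Thus $4m\|\xi_s(t)-\xi_t(s)\|\leq16\eta$, which is the second property.
\end{proof}

\section{Nil-morphisms and the structure theorem}

\subsection{The lattice cover}

For a homomorphism $\alpha:A\to\T^d$ let
$$\Lambda=\{(a,x)\in A\times\R^d:\alpha(a)=x\bmod\Z^d\}.$$
We write its elements as $k=(\bar k,x_k)$. The map $k\mapsto\bar k$ is onto $A$ and has kernel $\Z^d$, so $\Lambda$ is finitely generated. Put $\Lambda(\rho)=\{k\in\Lambda:\|x_k\|_\infty\leq\rho\}$. For $0<\rho<1/2$ this set projects injectively to $A$. Cutting $\T^d$ into cubes of side at most $\rho$, and taking differences in the largest preimage of a cube, we see that
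\begin{equation}\label{size}
|\Lambda(\rho)|\geq\lceil1/\rho\rceil^{-d}|A|.
\end{equation}
A map $\lambda$ from $\Lambda(1/4)$ to an abelian group is {\bf locally additive} if $\lambda(k+l)=\lambda(k)+\lambda(l)$ whenever $k,l,k+l\in\Lambda(1/4)$. In the next three lemmas $0<r\leq1/(16d)$.

\begin{lemma}\label{extension}
Every locally additive map $\lambda$ agrees on $\Lambda(r)$ with a homomorphism defined on $\Lambda$.
\end{lemma}

\begin{proof}
Put $\rho=dr$, so that $4\rho\leq1/4$. Let $V$ be the real span of $\{x_k:k\in\Lambda(r)\}$, and choose $k_1,\dots,k_j\in\Lambda(r)$ whose real coordinates form a basis of $V$. They freely generate a subgroup $L$. Let $\lambda_0$ be the homomorphism on $L$ with $\lambda_0(k_i)=\lambda(k_i)$.

We first show that $\lambda(l)=\lambda_0(l)$ for $l=\sum n_ik_i\in L\cap\Lambda(3\rho)$, by induction on $\sum|n_i|$. This is clear for $l=0$. Otherwise round each $n_i/2$ towards zero to write $l=2l'+l''$, where $l''$ has coefficients in $\{0,\pm1\}$. The partial sums of $l''$ lie in $\Lambda(\rho)$, so $\lambda(l'')=\lambda_0(l'')$. Moreover $2l'\in\Lambda(4\rho)$ and $l'\in\Lambda(2\rho)$. By induction $\lambda(l)=2\lambda(l')+\lambda(l'')=\lambda_0(l)$.

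Every element of the group $H=\{k\in\Lambda:x_k\in V\}$ has the form $l+p$ with $l\in L$ and $p\in\Lambda(\rho)$. Assign to it the value $\lambda_0(l)+\lambda(p)$. If $(l_1+p_1)+(l_2+p_2)=l_3+p_3$, then $p_1+p_2-p_3\in L\cap\Lambda(3\rho)$, and so
$$\lambda(p_1)+\lambda(p_2)-\lambda(p_3)=\lambda(p_1+p_2-p_3)=\lambda_0(l_3-l_1-l_2).$$
Hence the assignment is well defined (take $l_2=p_2=0$) and additive. It equals $\lambda$ on $\Lambda(r)\subseteq H$. Finally $\Lambda/H$ is finitely generated and embeds in $\R^d/V$, so it is free. Thus $H$ is a direct summand, and the homomorphism extends to $\Lambda$.
\end{proof}

\begin{definition}
A function $q:\Lambda\to\T$ is a {\bf normalized quadratic} if it vanishes on $\Z^d$ and the form $\beta_q(k,l)=q(k+l)-q(k)-q(l)$ is bi-additive.
\end{definition}

\begin{lemma}\label{integration}
Let $\beta_0:\Lambda(1/4)^2\to\T$ be symmetric and locally additive in each variable. Then there is a normalized quadratic $q$ with $\|\beta_q(k,l)-\beta_0(k,l)\|\leq d^2r^2$ for all $k,l\in\Lambda(r)$.
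\end{lemma}

\begin{proof}
Let $Y$ be the abelian group with generators $[k]$, $k\in\Lambda(1/4)$, and with all relations $[k+l]=[k]+[l]$ among them. Then $\beta_0$ defines a symmetric bi-additive form on $Y$. By Lemma \ref{extension} some homomorphism $\Lambda\to Y$ sends $k$ to $[k]$ for all $k\in\Lambda(r)$. Pulling back, we get a symmetric bi-additive form $\beta_1$ on $\Lambda$ which equals $\beta_0$ on $\Lambda(r)^2$.

On $\Z^d\times\Z^d$ the form $\beta_1$ is given by a real symmetric matrix $W$ with entries in $[0,1)$. The form $\beta(k,l)=\beta_1(k,l)-x_k\cdot Wx_l$ vanishes on $\Z^d\times\Z^d$ and is within $d^2r^2$ of $\beta_0$ on $\Lambda(r)^2$.

The rule $(k,z)+(l,z')=(k+l,z+z'+\beta(k,l))$ makes $\Lambda\times\T$ an abelian group. On the subgroup $\Z^d\times\T$ the map $(k,z)\mapsto z$ is a homomorphism to $\T$. Extend it to the whole group. The extension has the form $(k,z)\mapsto z-q(k)$ with $q=0$ on $\Z^d$, and its additivity says that $\beta_q=\beta$.
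\end{proof}

\subsection{Nil-morphisms into Heisenberg manifolds}

Fix a continuous function $w:\R^d\to[0,1]$, depending only on $d$ and $r$, which is $1$ for $\|x\|_\infty\leq r/2$ and $0$ for $\|x\|_\infty\geq r$. In $M_d$ the point $(x,y,z)$ is identified with $(x+\gamma,y+\gamma',z+y\cdot\gamma)$ for $\gamma,\gamma'\in\Z^d$. Therefore
$$\Phi\bigl((x,y,z)T_d\bigr)=\sum_{\gamma\in\Z^d}w(x+\gamma)\,e(z+y\cdot\gamma)$$
is a well defined continuous function on $M_d$. At most one term is non-zero, so $|\Phi|\leq1$.

\begin{lemma}\label{morphism}
For every normalized quadratic $q$ there is a quadratic nil-morphism $\psi:A\to M_d$ such that $\Phi\circ\psi$ is the function
$$\Theta_q(a)=\sum_{k\in\Lambda,\ \bar k=a}w(x_k)\,e(q(k)).$$
\end{lemma}

\begin{proof}
For $k\in\Lambda$ choose $y_k\in\R^d$ with $\beta_q(k,\gamma)=y_k\cdot\gamma\bmod1$ for all $\gamma\in\Z^d$. Modulo $\Z^d$ this vector is unique and additive in $k$, and it vanishes for $k\in\Z^d$. Also $q(k+\gamma)=q(k)+y_k\cdot\gamma$. It follows that
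$$\psi(\bar k)=(x_k,y_k,q(k))\,T_d$$
is well defined and that $\Phi\circ\psi=\Theta_q$. Given $a\in A$, fix $k$ with $\bar k=a$ and put
$$n_a=(x_k,y_k,q(k)),\qquad\chi_a(\bar l)=\bigl(0,0,\beta_q(k,l)-y_k\cdot x_l\bigr).$$
The last expression is additive in $l$ and vanishes for $l\in\Z^d$, so $\chi_a$ is a homomorphism from $A$ to the center. Multiplying out gives
$$\chi_a(\bar l)\,n_a\,\psi(\bar l)=\bigl(x_k+x_l,\,y_k+y_l,\,q(k)+q(l)+\beta_q(k,l)\bigr)T_d=\psi(a+\bar l),$$
as required.
\end{proof}

\subsection{Proof of the quadratic inverse theorem}

We may assume that $\epsilon\leq1$. Take $m,u,d,\alpha$ and $\sigma_t$ from Propositions \ref{averaging} and \ref{linear}, and put $r=m/(10d)$. Then $d$, $r$ and $\Phi$ depend only on $\epsilon$.

For $k,l\in\Lambda(1/4)$ let $\omega(k,l)\in[-m/25,m/25]$ be the real number representing $\xi_{\bar k}(\bar l)-\xi_{\bar l}(\bar k)$. The function $\omega$ is antisymmetric. It is locally additive in each variable, because the defect is an integer of absolute value at most $3m/25<1$. Hence
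$$\beta_0(k,l)=\xi_{\bar k}(\bar l)-\omega(k,l)/2$$
is symmetric and locally additive in each variable. Lemma \ref{integration} provides a normalized quadratic $q$ with
\begin{equation}\label{close}
\|q(k+l)-q(k)-q(l)-\xi_{\bar k}(\bar l)\|\leq\frac m{50}+\frac{m^2}{100}\leq\frac m{8\pi}\qquad(k,l\in\Lambda(r)).
\end{equation}

Let $k,l\in\Lambda(r)$. Translating the variable in $(\sigma_{\bar k}u,f)$ by $\bar l$ gives
$$\re\,\E_a\,e\bigl(c_{\bar k}-\xi_{\bar k}(a)-\xi_{\bar k}(\bar l)\bigr)\,u(a+\bar k+\bar l)\,\overline{f(a+\bar l)}\geq3m/4.$$
By (\ref{close}) we lose at most $m/4$ in passing to
$$\re\,\E_a\Bigl[e\bigl(c_{\bar k}-\xi_{\bar k}(a)+q(k)\bigr)\Bigr]\Bigl[e(-q(k+l))\,u(a+\bar k+\bar l)\Bigr]\,e(q(l))\,\overline{f(a+\bar l)}\geq m/2.$$
Multiply by $w(x_l)/|A|^2$ and sum over $k,l\in\Lambda(r)$. By (\ref{size}) the result is at least $\delta=\frac m2\lceil2/r\rceil^{-2d}$, and this remains true for some fixed value of $a$. Since $\Lambda(2r)$ projects injectively to $A$, the two brackets are functions of $\bar k$ and of $\bar k+\bar l$ respectively. Extend them by zero to $1$-bounded functions $f_1,f_2$ on $A$, and put $f_3(t)=\Theta_q(t)\overline{f(a+t)}$. Then
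$$\delta\leq|\E_{s,t}f_1(s)f_2(s+t)f_3(t)|=\Bigl|\sum_\chi\hat f_1(\chi)\hat f_2(-\chi)\hat f_3(\chi)\Bigr|\leq\max_\chi|\hat f_3(\chi)|.$$
Let $\chi$ attain the maximum. The function $q'(k)=q(k)-\chi(\bar k)$ is a normalized quadratic, and $|(f,\Theta_{q'}(\,\cdot-a))|\geq\delta$. Lemma \ref{morphism} finishes the proof, because a translate of a nil-morphism is a nil-morphism.\qed

\subsection{Proof of the quadratic structure theorem}

A {\bf template} is a continuous $1$-bounded function on a finite product of Heisenberg manifolds. For a set $\cF$ of templates, $\cF(A)$ denotes the set of their compositions with quadratic nil-morphisms defined on $A$.

\begin{lemma}\label{greedy}
For every finite set $\cF$ of templates and every $\tau>0$ there is a finite set $\cF'$ of templates with the following property. Let $f:A\to K$ and $s,p\in\cF(A)$, where $s$ is $K$-valued. Then there is a $K$-valued $s'\in\cF'(A)$ such that $g=f-s'$ satisfies $\|g\|_2\leq\|f-s\|_2$ and
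\begin{equation}\label{three}
\|g\|_{U_3},\ |(g,s')|,\ |(g,p)|\leq\tau.
\end{equation}
\end{lemma}

\begin{proof}
Take $\delta$ and $\Phi$ from Theorem \ref{inverse} with $\tau/2$ in place of $\epsilon$, and put $c=\min(\delta,\tau/2)$. Let $\Pi:\C\to K$ be the nearest point projection. It is $1$-Lipschitz and fixes the values of $f$.

Start with $s'=s$. If (\ref{three}) fails, then $|(g,u)|\geq2c$, where $u$ is $s'$, or $p$, or a function $\Phi\circ\psi$ given by Theorem \ref{inverse} for $g/2$. Choose $\zeta\in\{\pm1,\pm i\}$ with $\re(g,\zeta u)\geq c$. Then
$$\|f-\Pi(s'+c\zeta u)\|_2^2\leq\|g-c\zeta u\|_2^2\leq\|g\|_2^2-c^2.$$
Replace $s'$ by $\Pi(s'+c\zeta u)$ and repeat. This stops within $4/c^2$ steps. If $s'$ and $u$ come from the templates $\Phi_1$ and $\Phi_2$, then the new function comes from the template $\Pi(\Phi_1(x_1)+c\zeta\Phi_2(x_2))$ on the product manifold. So all templates that can occur lie in a finite set determined by $\cF$, $\tau$ and $K$.
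\end{proof}

We turn to Theorem \ref{structure}. Put $\theta=\min(\epsilon,1)^2/36$ and $J=\lfloor4/\theta\rfloor$. Let $\cF_0$ consist of one constant template with value in $K$. Suppose that $\cF_j$ is defined. By the Stone--Weierstrass theorem each of its members is uniformly within $\theta$ of a $1$-bounded polynomial in the coordinates of the prescribed embedding. Choose one such polynomial for each member. Let $\cP_j$ be the resulting finite set of templates, and let $n(j)$ bound their complexities and those of their manifolds. Let $\cF_{j+1}$ be the set given by Lemma \ref{greedy} for $\cF_j\cup\cP_j$ and
$$\tau_j=\min\bigl(\theta,\,F(\epsilon,n(j))/3\bigr).$$
Let $M$ be the product of the domains of all members of $\cP_0,\dots,\cP_J$, and let $n_0$ bound its complexity and $n(0),\dots,n(J)$. None of these choices involves $A$ or $f$.

Now let $f:A\to K$, and let $s_0$ be the constant function in $\cF_0(A)$. Given a $K$-valued $s_j\in\cF_j(A)$, choose $p_j\in\cP_j(A)$ with $\|s_j-p_j\|_\infty\leq\theta$. Then obtain $s_{j+1}\in\cF_{j+1}(A)$ by applying Lemma \ref{greedy} to $s_j$ and $p_j$. The numbers $\|f-s_j\|_2^2$ are non-increasing and lie in $[0,4]$, so for some $j\leq J$
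$$\|f-s_j\|_2^2-\|f-s_{j+1}\|_2^2\leq\theta.$$
Put $n=n(j)$, $s=s_{j+1}$, $p=p_j$ and $g=f-s$. The third assertion of the theorem holds by (\ref{three}) and because $f$ and $s$ are $K$-valued. Since $\|f-p\|_2^2\leq\|f-s_j\|_2^2+4\theta$, we also get from (\ref{three}) that
$$\|s-p\|_2^2=\|f-p\|_2^2-\|g\|_2^2-2\re(g,s-p)\leq5\theta+4\tau_j\leq\epsilon^2/4.$$

If $\|s\|_2\leq\epsilon$, put $\lambda=0$. Otherwise $\|p\|_2\geq\|s\|_2/2$, and we let $\lambda p$ be the orthogonal projection of $s$ to $\C p$. In both cases $|\lambda|\leq2$, and $h=s-\lambda p$ satisfies
$$\|h\|_2\leq\epsilon,\qquad(h,\lambda p)=0,\qquad|(g,\lambda p)|\leq2\tau_j,\qquad|(g,h)|\leq3\tau_j.$$
Thus $f=h+g+\lambda p$ satisfies the fourth and fifth assertions. Finally $p=P\circ\psi'$, where $P\in\cP_j$ and $\psi'$ is a nil-morphism into the domain of $P$, a direct factor of $M$. Let $\psi:A\to M$ be $\psi'$ on this factor and constant on the others, and let $\phi$ be $\lambda P$, viewed as a function on $M$. Then $\lambda p=\phi\circ\psi$, and the first two assertions hold.\qed

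\subsection{Why the two corrections are needed}\label{necessary}

This part justifies Remark \ref{corrections} and is not used in the proofs above. Here $M=N/T$ is any two step nil-manifold of complexity at most $n$, and $A=\F_3^\ell$. An {\bf $n$-cell} is a subset of $A$ defined by at most $2n$ polynomial equations of degree at most two.

\begin{lemma}\label{cells}
Every quadratic nil-morphism $\psi:A\to M$ is constant on the parts of a partition of $A$ into at most $3^{2n}$ $n$-cells.
\end{lemma}

\begin{proof}
Let $L$ be the closure of $ZT$. It contains all commutators and normalizes $T$, and $Z$ has dense image in $L/T$. So $Q=N/L$ and $C=L/T$ are compact abelian Lie groups, and $M\to Q$ is a principal $C$-bundle. The group $Q$ has at most $|\pi_0(M)|$ components. By the exact sequence $\pi_1(Q)\to\pi_0(C)\to\pi_0(M)$, the group $\pi_0(C)$ is generated by at most $\dim Q+|\pi_0(M)|$ elements. As $\dim Q+\dim C=\dim M$, the elements killed by $3$ form a group of rank at most $n$ in each of $Q$ and $C$.

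The composition of $\psi$ with $M\to Q$ is a translate of a homomorphism, whose kernel $A_0$ therefore has codimension at most $n$. Consider one coset of $A_0$. After translating in $A$ and in $M$ we may assume that it is $A_0$ and that $\psi(0)=T$. Then $\psi$ maps $A_0$ to $C$ and $n_aT=\psi(a)$. In additive notation,
$$\psi(a+b)=\psi(a)+\psi(b)+\chi_a(b)\qquad(a,b\in A_0).$$
The last term, taken in $C$, is symmetric and hence bi-additive. Thus $0=\psi(3a)=3\psi(a)+3\chi_a(a)=3\psi(a)$. So on this coset $\psi$ is given by at most $n$ polynomials over $\F_3$ of degree at most two.
\end{proof}

\begin{proposition}
Let $\epsilon=1/10$ and let $K$ be the unit disc. Theorem \ref{structure} becomes false if we require $\|g\|_\infty\leq1$. It also becomes false if we require $n$ to be independent of $f$. Both statements hold even if arbitrary two step nil-manifolds of complexity at most $n$, and arbitrary functions $\phi$ on them, are allowed.
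\end{proposition}

\begin{proof}
Fix $n$ and let $\ell\to\infty$. Choose the values of $f$ independently, equal to $1$ with probability $3/4$ and to $-1$ otherwise, and put $f_0=f-1/2$. For each set $S\subseteq A$, Hoeffding's inequality bounds the probability of $|(f_0,1_S)|>t$ by $2\exp(-t^23^\ell/2)$. There are only $3^{O(n\ell^2)}$ $n$-cells. So we can fix $f$ such that $(f_0,1_S)=o(1)$ uniformly over all $n$-cells $S$. The case $S=A$ gives
$$(f,f_0)=\tfrac34+o(1),\qquad\|f-1\|_1=\tfrac12+o(1),\qquad\|f_0\|_2^2=\tfrac34+o(1).$$

Suppose that $f=h+g+\phi\circ\psi$ with $\|h\|_2\leq1/10$ and $\|g\|_\infty\leq2$, where $\psi$ is a quadratic nil-morphism into a manifold of complexity at most $n$. Then $\|\phi\circ\psi\|_2\leq4$. For the partition $\mathcal Q$ of Lemma \ref{cells} we have $\|\E(f_0|\mathcal Q)\|_2^2\leq\frac32\sum_{S\in\mathcal Q}|(f_0,1_S)|=o(1)$. Hence $(\phi\circ\psi,f_0)=o(1)$, and
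\begin{equation}\label{lower}
|(g,f_0)|\geq0.65-o(1)
\end{equation}
uniformly over all such decompositions.

Take $F=1/4$ and apply the above with $n=n_0$. If $\|g\|_\infty\leq1$ and $\|g\|_{U_3}\leq1/4$, then
$$|(g,f_0)|\leq\|f-1\|_1+\tfrac12|\E g|\leq0.625+o(1),$$
contradicting (\ref{lower}). This proves the first statement.

For the second, use (\ref{lower}) to fix for each $n$ one pair $(A,f)$ such that $\|g\|_2\geq1/2$ in every such decomposition. Norms on the finite dimensional space $\C^A$ are equivalent, so $\|g\|_{U_3}\geq c_n$ for some $c_n>0$. With $F(\epsilon,n)=c_n/2$, no single $n$ works for all $f$.
\end{proof}

\end{document}
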